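\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bn}{\boldsymbol{\nabla}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[Natural Saito structures]
{Natural Saito structures for all finite complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Konishi, Minabe and Shiraishi asked when the orbit space of a finite
complex reflection group carries a natural Saito structure, and when
that structure is unique. They answered both questions for the
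irreducible groups. We answer them for all groups. We also replace the
hypothesis of their existence theorem by a necessary and sufficient
condition on the discriminant, proved without the classification, and
we list all natural Saito structures when the group fixes no nonzero
vector.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Saito structures on orbit spaces}
The orbit space of a finite Coxeter group has Saito's flat coordinates
\cite{Saito}. They belong to a Frobenius structure, which Dubrovin's
almost duality \cite{Dubrovin} recovers from the Euclidean metric.
A finite complex reflection group $G\subset GL(V)$ need not preserve a
quadratic form, but the trivial connection of $V$ still descends to the
space of regular orbits. Konishi, Minabe and Shiraishi \cite{KMS}
extended the almost duality to Saito structures without metric. They
called such a structure \emph{natural} if it is dual to this connection
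and suitably normalized, and they posed the problem of its existence
and uniqueness.

\subsection{The irreducible groups}
Let $n=\dim V$. The main theorem of \cite{KMS} (Theorem 7.5 and
Corollary 7.6 there) gives a polynomial natural Saito structure under
two assumptions:
\begin{enumerate}
\item[(i)] $V^G=0$;
\item[(ii)] the discriminant $\Delta$ is monic of degree $n$ in a basic
invariant of maximal degree.
\end{enumerate}
The irreducible groups satisfying them are the duality groups, for
which the structure was first found by Kato, Mano and Sekiguchi
\cite{KaMaSe}. See also \cite{AL}. The other irreducible groups are
treated in \cite[\S 8, \S 9]{KMS} by branched coverings and by
computations for individual groups. Up to equivalence, there is no
natural Saito structure for $G_{12},G_{13},G_{22},G_{31}$, there are
three for $G(2k,2,2)$ $(k>1)$, $G_7,G_{11},G_{19}$, and there is one for
every other irreducible group.

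The later work known to us also concerns irreducible groups. Konishi
and Minabe \cite{KM} compared the natural structure with the Frobenius
structures of the Shephard groups. Arsie and Lorenzoni \cite{AL2}
proved their conjecture on its deformations by Dunkl--Kohno connections
for the duality groups.

\subsection{Aim and results of the paper}
We solve the problem for every finite complex reflection group, assuming
neither irreducibility nor (i) nor (ii). Let $h$ be the maximal degree
of $G$.

After recalling the definitions in \S\ref{sec:prelim}, we treat
irreducible groups in \S\ref{sec:irr}. A polynomial vector field $e$ of
degree $-h$ is the unit of a natural Saito structure if and only if
\[
e^{n+1}(\Delta)=0\quad\text{and}\quad
e^n(\Delta)\text{ has no zero outside }\{\Delta=0\}
\]
(Theorem \ref{thm:criterion}). The proof does not use the
classification.

In \S\ref{sec:red} we turn to arbitrary groups. The problem does not
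reduce to the factors. The unit may vanish on some of them, and then it
no longer determines the multiplication. We show that a natural Saito
structure exists in exactly two situations (Theorem \ref{thm:exist}).
Either $V^G=0$ and all factors have maximal degree $h$ and differ from
$G_{12},G_{13},G_{22},G_{31}$, or one factor of maximal degree $h$ is
among the groups
\begin{equation}\label{list}
\begin{gathered}
G(m,1,k)\ \ (m\ge2,\ k\ge1),\qquad
G(m,p,2)\ \ (p\text{ even},\ m>2),\\
G_5,G_6,G_7,G_9,G_{10},G_{11},G_{14},G_{15},G_{17},G_{18},G_{19},
G_{21},G_{26}.
\end{gathered}
\end{equation}
For instance, $\mu_{24}\times G_{31}$ has a natural Saito structure,
whereas $A_1\times A_2$ has none. Under (i) we determine all natural
Saito structures (Theorem \ref{thm:class}), and we show that (ii) is
necessary for a polynomial one (Corollary \ref{cor:poly}).

In \S\ref{sec:unique} we decide uniqueness for every group (Theorem
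\ref{thm:unique}). When $V^G\ne0$, the structures can form families of
infinite dimension, and we do not list them all. One technical lemma is
proved in Appendix \ref{appendix}.

\subsection{Conventions}
Functions and tensors are holomorphic, and $G\neq\{1\}$. A mirror is a
reflection hyperplane. For a mirror $H$, we write $L_H$ for a defining
linear form and $e_H$ for the order of its pointwise stabilizer. The
names of the groups, their degrees and their orbits of mirrors are taken
from \cite{OT}. In particular $G(m,1,1)=\mu_m$.

\section{The almost duality on the orbit spaces}\label{sec:prelim}
This section recalls the definitions of \cite[\S 2, \S 3, \S 6]{KMS} and
writes the axioms in linear coordinates.

\subsection{Saito structures and almost Saito structures}
A \emph{Saito structure} $(\nabla,\ast,E)$ is a flat torsion-free
connection, a commutative associative multiplication with a unit $e$,
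and a vector field, such that
\begin{enumerate}
\item[(SS1)] $(\nabla_x\ast)(y,z)$ is symmetric in $x,y,z$;
\item[(SS2)] $\Lie_E(\ast)=\ast$;
\item[(SS3)] $\nabla e=0$;
\item[(SS4)] $\nabla(\nabla E)=0$.
\end{enumerate}
An \emph{almost Saito structure} $(\bn,\star,e)$ with parameter $r$ is a
flat torsion-free connection, a commutative associative multiplication
with a unit $E$, and a nonzero vector field, such that
\begin{enumerate}
\item[(ASS1)] $(\bn_x\star)(y,z)$ is symmetric in $x,y,z$;
\item[(ASS2)] $\Lie_e(\star)(x,y)=-e\star x\star y$;
\item[(ASS3)] $\bn_xE=rx$;
\item[(ASS4)] $(\bn_xQ)y=-Q(x\star y)$, where $Qx=\bn_xe$.
\end{enumerate}
We write $B_x=x\star$, $C_x=x\ast$, $P=B_e$, $U=C_E$ and $D=r-\nabla E$.
The almost duality \cite[\S 3]{KMS} states that the formulas
\begin{equation}\label{duality}
U=P^{-1},\qquad C_x=UB_x,\qquad \bn_x=\nabla_x+DB_x
\end{equation}
give a bijection between Saito structures with $U$ invertible and almost
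Saito structures with parameter $r$ and $P$ invertible. Applying the
last formula to $e$ gives $D=QU$.

\subsection{Natural structures}
Let $x^1,\dots,x^n$ be basic invariants of $G$, of degrees
$h=d_1\ge\dots\ge d_n$. They are coordinates on $M=V/G$. Let $V^\circ$ be
the complement of the mirrors and $M_0=V^\circ/G$. The discriminant
$\Delta=\prod_HL_H^{e_H}\in\C[x]$ is a reduced equation of
$M\setminus M_0$. Its irreducible factors correspond to the orbits of
mirrors. Put
\[
r=\frac1h,\qquad
E=r\sum_\alpha d_\alpha x^\alpha\partial_\alpha,\qquad
\mathcal X=\bigoplus_{d_\alpha=h}\C\,\partial_\alpha,
\qquad\text{where }\partial_\alpha=\frac{\partial}{\partial x^\alpha}.
\]
Let $\bn^V$ be the connection on $TM_0$ induced by the trivial one.

\begin{definition}
An almost Saito structure on $M_0$ is \emph{natural} if its connection is
$\bn^V$, its unit is $E$, and $e\in\mathcal X$. If moreover $P$ is
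invertible, its dual is a \emph{natural Saito structure}. Two such
structures are \emph{equivalent} if they have the same $\star$ and
proportional $e$.
\end{definition}

It makes no difference whether $P$ is required to be invertible at one
point or everywhere; see Proposition \ref{prop:decomp}.

We often regard these structures as $G$-invariant structures on
$V^\circ$. Tensors are then functions with values in fixed vector
spaces, and $\bn^V_x$ is the directional derivative $\partial_x$.

\begin{lemma}\label{lem:basic}
A natural almost Saito structure satisfies
\begin{equation}\label{basic}
\partial_xQ=-QB_x,\qquad \partial_xP=[Q,B_x]-B_xP .
\end{equation}
The coefficients of $\star$ on $V^\circ$ are homogeneous of degree $-1$.
The image of $Q$ is a $G$-stable subspace of $V$, independent of the
point, and it contains the values of $e$.
\end{lemma}
\begin{proof}
The first equation is (ASS4). By (ASS1),
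\[
\Lie_e(\star)(x,y)=(\partial_xP)y-[Q,B_x]y,\qquad
(\partial_E\star)(x,y)=(\partial_x\star)(E,y)=-r\,x\star y .
\]
This gives the second equation and the homogeneity. For a constant
covector $\theta$, the function $\theta Q$ solves a linear differential
system by \eqref{basic}. If it vanishes at one point, it therefore
vanishes on the connected set $V^\circ$. So the image of $Q$ is constant,
and hence $G$-stable. Finally, the components of $e$ have degree $1-h$,
so that $QE=(r-1)e$.
\end{proof}

\section{When $G$ is irreducible}\label{sec:irr}
In this section $G$ is irreducible and $0\ne e\in\mathcal X$. We choose
the basic invariants so that $e=\partial_1$, and write
$x'=(x^2,\dots,x^n)$. We view $\bn^V$ as a family of Fuchsian systems in
$x^1$, as in \cite{KaMaSe}, and expand it at $x^1=\infty$, as in
\cite[\S 7]{KMS}. The difference is that nothing is assumed about
$\Delta$.

\subsection{The natural connection along a line}
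Let $\ell$ be the degree of $\Delta$ in $x^1$. Over a small ball
$\mathfrak B$ of generic values of $x'$, we have
\begin{equation}\label{factor}
\Delta=\frac{e^\ell(\Delta)}{\ell!}\prod_{i=1}^{\ell}\lambda_i,
\qquad \lambda_i=x^1-\rho_i(x').
\end{equation}
Here $e^\ell(\Delta)$ has no zero, the $\rho_i$ are distinct and bounded,
and each point of $V$ over $\{\lambda_i=0\}$ lies on a single mirror $H$.
Put $\kappa_i=1/e_H$. Note that $e(\lambda_i)=1$. Since $E$ is tangent to
$\{\lambda_i=0\}$, we also have $E(\lambda_i)=\lambda_i$.

\begin{lemma}\label{lem:fuchs}
On $\C\times\mathfrak B$, the matrix of $\bn^V$ in the frame
$\partial_1,\dots,\partial_n$ is
\[
\Omega=\Gamma+\sum_{i=1}^{\ell}R_i\frac{d\lambda_i}{\lambda_i},\qquad
\Gamma=\sum_{\alpha\ge2}\Gamma_\alpha(x')\,dx^\alpha,\qquad
R_i=\xi_i\otimes d\lambda_i,
\]
where the vectors $\xi_i=\xi_i(x')$ satisfy
$d\lambda_i(\xi_i)=\kappa_i-1$.
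\end{lemma}
\begin{proof}
Near a point of $\{\lambda_i=0\}$, take as coordinates $z_1=L_H^{e_H}$
and $n-1$ linear forms invariant under the reflections in $H$. In these
coordinates the connection matrix is
$(\kappa_i-1)(\partial_{z_1}\otimes dz_1)\,dz_1/z_1$. So the residues
have the stated form, and
$\Gamma:=\Omega-\sum R_i\,d\lambda_i/\lambda_i$ is holomorphic on
$\C\times\mathfrak B$. By Liouville's theorem it suffices to show that
$\Omega_1=o(1)$ and $\Omega_\alpha=o(x^1)$ as $x^1\to\infty$.

For $|t|$ large, choose a branch $u(x)$ of the inverse of the orbit map,
and put
\[
f_t(z,x')=t^{-r}u(tz,x')\qquad(|z-1|<\tfrac12,\ x'\in\mathfrak B).
\]
The image of $f_t$ in $M$ is $(z,t^{-rd_2}x^2,\dots,t^{-rd_n}x^n)$. The
orbit map is proper, so the $f_t$ are uniformly bounded. Its fibres are
finite, so every limit of the $f_t$ as $t\to\infty$ is independent of
$x'$. By Montel's theorem we get, at $x^1=t$,
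\[
u=O(|t|^r),\qquad \partial_1u=O(|t|^{r-1}),\qquad
\partial_\alpha u=o(|t|^r)\quad(\alpha\ge2).
\]
Now
\[
\Omega_{\alpha\beta}^\gamma=-\sum_{i,j}
\partial_\alpha u^i\,\partial_\beta u^j\,
\frac{\partial^2x^\gamma}{\partial u^i\partial u^j},
\]
and the last factor is $O(|t|^{1-2r})$ because $d_\gamma\le h$. The two
estimates follow.
\end{proof}

\begin{lemma}\label{lem:span}
The $\xi_i$ span the tangent space, and the $d\lambda_i$ span the
cotangent space. In particular $\ell\ge n$.
\end{lemma}
\begin{proof}
The matrix of $Q$ is $\Omega_1=\sum R_i/\lambda_i$, and $QE=(r-1)e\ne0$.
So $\ell\ge1$. Over a Zariski open set of values of $x'$, the space $M_0$
is a fibre bundle whose fibres are lines with $\ell$ punctures. The
fundamental group of the total space maps onto $G$, since its preimage in
$V$ is connected. Hence the monodromy group $K$ of a fibre is normal in
$G$. It contains a reflection, so irreducibility gives $V^K=0$ and
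$(V^*)^K=0$.

A vector killed by all $d\lambda_i$, or a covector killing all $\xi_i$,
gives a single-valued flat section along the fibre. It must therefore be
zero.
\end{proof}

\subsection{A criterion}
\begin{lemma}\label{lem:local}
Suppose $\ell=n$. Then $\lambda_1,\dots,\lambda_n$ are local coordinates.
Let $\ast$ be the multiplication with orthogonal idempotents
$\varepsilon_i=\partial/\partial\lambda_i$, and let $\nabla=d+\Gamma$.
Then $(\nabla,\ast,E)$ is a Saito structure with unit $e$, and its dual
connection is $\bn^V$. Moreover
\begin{equation}\label{det}
d\lambda_i(D\varepsilon_i)=\kappa_i-1,\qquad
\det P=\frac{e^n(\Delta)}{n!\,\Delta},\qquad \det Q=c_0\det P,
\end{equation}
with a nonzero constant $c_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:span}, the $d\lambda_i$ form a basis and
$R:=\sum R_i$ is invertible. We have $e=\sum\varepsilon_i$ and
$E=\sum\lambda_i\varepsilon_i$. So $e$ is the unit and (SS2) holds.

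The matrices $\pi_i=\varepsilon_i\otimes d\lambda_i$ do not depend on
$x^1$. We have $R_i=R\pi_i$, $C=\sum\pi_i\,d\lambda_i$ and
$U=\sum\lambda_i\pi_i$. Thus
\begin{equation}\label{split}
\bn^V=\nabla+RU^{-1}C .
\end{equation}
In particular $\nabla$ is torsion free, and $\Gamma_1=0$ gives (SS3).
Expanding the curvature of \eqref{split} at $x^1=\infty$, we obtain
\[
0=(d\Gamma+\Gamma\wedge\Gamma)+\frac{d^\nabla(RC)}{x^1}
+O\big((x^1)^{-2}\big).
\]
So $\nabla$ is flat and $d^\nabla(RC)=0$. Since $C_e=1$, the
$dx^1\wedge dx^\alpha$ components of the last equation give
$\nabla R=0$. It then reduces to $d^\nabla C=0$, which is (SS1).

Applying \eqref{split} to $E$ gives $r=\nabla E+R$. Hence (SS4) holds,
$R=D$, and \eqref{split} agrees with \eqref{duality}. Finally,
\eqref{det} follows from $D\varepsilon_i=\xi_i$, \eqref{factor}, $Q=DP$
and $\nabla D=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
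Let $G$ be irreducible and $0\ne e\in\mathcal X$. The following
conditions are equivalent.
\begin{enumerate}
\item There is a natural almost Saito structure $(\bn^V,\star,e)$.
\item There is a natural Saito structure with unit $e$.
\item $e^{n+1}(\Delta)=0$, and $e^n(\Delta)$ has no zero on $M_0$.
\end{enumerate}
If they hold, the structure is determined by $e$, and $P$ and $Q$ are
invertible on $M_0$.
\end{theorem}
\begin{proof}
Assume (1). By Lemma \ref{lem:basic}, $Q$ is invertible on $M_0$. So
$B_x=-Q^{-1}\partial_xQ$ is determined by $e$. In the frame
$\partial_1,\dots,\partial_n$ we have $Q=\Omega_1$, and (ASS4) and (ASS2)
give
\[
\partial_1Q=-QP,\qquad \partial_1P=-P^2 .
\]
Hence $\partial_1(Q^{-1})=PQ^{-1}$ and $\partial_1^2(Q^{-1})=0$. So
$\det Q^{-1}$ is a nonzero polynomial of degree at most $n$ in $x^1$. It
vanishes at each $\rho_i$, because $Q$ has a pole there. Thus
$\ell\le n$, and $\ell=n$ by Lemma \ref{lem:span}. By \eqref{det}, the
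rational function $\det Q$ is a nonzero constant times
$e^n(\Delta)/\Delta$. This proves (3).

Assume (3). Then $\ell=n$, and the same formula shows that $Q$ is
invertible on $M_0$. So $B_x=-Q^{-1}\partial_xQ$ defines a multiplication
on all of $M_0$. Over $\mathfrak B$ it is the dual of the multiplication
in Lemma \ref{lem:local}. By the identity theorem, the axioms and the
formula for $\det P$ hold on $M_0$. This proves (2), and (2) implies (1)
by definition.
\end{proof}

\subsection{Global canonical coordinates}
We call $e$ \emph{admissible} if it satisfies the conditions of Theorem
\ref{thm:criterion}. In that case we put
\[
\Lambda(e)=\{\delta/e(\delta)\mid
\delta\text{ is an irreducible factor of $\Delta$ of degree one in }x^1\}.
\]
Since $e(\delta)$ divides $e^n(\Delta)$, each $\lambda\in\Lambda(e)$ is
holomorphic and nowhere zero on $M_0$. Locally it is one of the
$\lambda_i$. With $\beta=d\lambda/\lambda$, we therefore have
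\begin{equation}\label{char}
e(\lambda)=1,\qquad E(\lambda)=\lambda,\qquad
\beta(x\star y)=\beta(x)\beta(y),
\end{equation}
and likewise $d\lambda(x\ast y)=d\lambda(x)\,d\lambda(y)$.

\begin{proposition}\label{prop:table}
The admissible fields, and the degrees in $x^1$ of the irreducible
factors of $\Delta$, are given by Table \ref{table}. In particular, an
admissible $e$ with $\Lambda(e)\ne\emptyset$ exists exactly for the
groups \eqref{list}.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{|l|c|c|}\hline
G&\text{admissible lines}&\text{degrees in }x^1\\\hline
G(m,1,1)&1&1\\
G(m,1,n)\ (m,n\ge2)&1&1,\ n-1\\
G(m,m,2)\ (m\ge4\text{ even})&1&1,1\\
G_5,G_6,G_9,G_{10},G_{14},G_{17},G_{18},G_{21}&1&1,1\\
G(m,p,2)\ (2<p<m,\ p\text{ even}),\ G_{15}&1&0,1,1\\
G(m,2,2)\ (m>2),\ G_7,G_{11},G_{19}&3&0,1,1\\
G_{26}&1&1,2\\\hline
G_{28}&1&2,2\\
\text{the other duality groups}&1&n\\
\text{the other }G(m,p,n)\ (1<p<m)&1&0,\ n\\
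G_{12},G_{13},G_{22},G_{31}&0&\\\hline
\end{array}
\]
\caption{The number of admissible lines in $\mathcal X$, and the factors
of $\Delta$.}\label{table}
\end{table}

\begin{proof}
We use the discriminants recorded in \cite[\S 9 and Appendix C]{KMS}.

For a duality group, $\dim\mathcal X=1$ and $\Delta$ is monic of degree
$n$. So an orbit $\mathcal O$ of mirrors gives a factor of degree
$e_H|\mathcal O|/h$ in $x^1$. The duality groups with more than one orbit
are those in rows two to four, $G_{26}$ and $G_{28}$, and each has two
orbits. For $G(m,1,n)$ one factor is $(u^1\cdots u^n)^m$. The group
$G_{26}$ has $h=18$, nine mirrors with $e_H=2$ and twelve with $e_H=3$.
The group $G_{28}$ has $h=12$ and two orbits of twelve mirrors with
$e_H=2$.

For $G(m,p,n)$ with $1<p<m$, $n\ge2$ and $(p,n)\ne(2,2)$, we again have
$\dim\mathcal X=1$. The discriminant is the product of
$(u^1\cdots u^n)^{m/p}$, which $e$ kills, and a monic polynomial of degree
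$n$. The mirrors of the latter form two orbits if $n=2$ and $p$ is even,
and one orbit otherwise. For $G_{15}$ we have
$\Delta=x^1x^2\big(x^1+108(x^2)^2\big)$.

In row six, $d_1=d_2$ and $\Delta$ is a product of three linear forms in
$x^1,x^2$. Condition (3) says that $e$ kills one of them. In the last
row, $\dim\mathcal X=1$ and $\ell=n+1$.
\end{proof}

\section{The case of reducible groups}\label{sec:red}
From now on $G$ is arbitrary. We construct natural Saito structures in
\S\ref{sec:construct}, and then compare an arbitrary one with them.

Write $V=V_0\oplus V_1\oplus\dots\oplus V_l$ and
$G=G^{(1)}\times\dots\times G^{(l)}$, where $V_0=V^G$ and $G^{(j)}$ acts
irreducibly on $V_j$. We call a factor \emph{leading} if its maximal
degree is $h$ and it is not $G_{12},G_{13},G_{22}$ or $G_{31}$.

A nonzero $e\in\mathcal X$ is a sum of fields $e_j$ of degree $-h$ on the
spaces $V_j/G^{(j)}$. Let $V_+$ be the sum of the $V_j$ with $e_j\ne0$.
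Let $V_-$ be the sum of $V_0$ and the remaining $V_j$. Then
$G=G_+\times G_-$ and $V^\circ=V_+^\circ\times V_-^\circ$, and we write
points as $(u,v)$. We call $e$ \emph{admissible} if all its nonzero
components are admissible. In that case $\Lambda(e)$ denotes the union of
their sets $\Lambda(e_j)$.

\subsection{Constructing the standard structures}\label{sec:construct}
The next lemma is a square-zero analogue of the extensions governed by
the open WDVV equations; compare \cite{BB,PS}.

\begin{lemma}\label{lem:ext}
Let $(\partial,\star,e)$ be an almost Saito structure on an open subset
$\mathcal U$ of a vector space, whose unit $E$ is $r$ times the radial
field. Let $\lambda$ be a nowhere zero function satisfying \eqref{char},
and put $\eta=\Hess\log\lambda$. Let $W$ be a vector space, and let
$\psi:\mathcal U\to W$ satisfy $E(\psi)=r\psi$, $e(\psi)=-\psi/\lambda$
and
\begin{equation}\label{psi}
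d\psi(x\star y)=\beta(x)d\psi(y)+\beta(y)d\psi(x)+\eta(x,y)\psi .
\end{equation}
Denote by $v$ the projection $\mathcal U\times W\to W$. Extend $e$ with
zero $W$-component, and extend $\star$ with the $W$-component
\[
T=\Hess f,\qquad f=v\log\lambda+\psi .
\]
This gives an almost Saito structure on $\mathcal U\times W$, whose unit
is $r$ times the radial field. Moreover $x\star y=\beta(x)y$ for $y\in W$.
\end{lemma}
\begin{proof}
Commutativity, (ASS1), (ASS3), (ASS4) and the last assertion are clear.
Write $E$ also for $r$ times the radial field of $\mathcal U\times W$.
From $E(f)=rf+v$ we get $T(E,y)=dv(y)$. So $E$ is the unit.

It remains to check the $W$-components of (ASS2) and of associativity.
Put $\tilde v=v-\psi$ and $g=e(f)=\tilde v/\lambda$. By \eqref{char},
\begin{multline*}
\lambda\big(\Hess g(x,y)+dg(x\star y)\big)\\
=d\tilde v(x\star y)-\beta(x)d\tilde v(y)-\beta(y)d\tilde v(x)
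-\eta(x,y)\tilde v-\Hess\psi(x,y).
\end{multline*}
The right side vanishes by \eqref{psi} and the definition of $T$. Thus
\begin{equation}\label{g}
\Hess g(x,y)+dg(x\star y)=0 .
\end{equation}
On the other hand, differentiating $g=e(f)$ and using (ASS4) gives
\[
dg(z)=T(e,z)+df(Qz),\qquad
\Hess g(x,y)=(\Lie_eT)(x,y)-df(Q(x\star y)).
\]
So \eqref{g} reads $(\Lie_eT)(x,y)+T(e,x\star y)=0$. This is the
$W$-component of (ASS2).

Differentiating \eqref{g} and applying \eqref{g} again, we find for
constant $x,y,z$
\[
dg\big(z\star(x\star y)\big)
=\partial_x\partial_y\partial_zg+dg\big((\partial_z\star)(x,y)\big).
\]
This is symmetric in $x,y,z$. The associator has values in $W$, where
$dg$ is injective. Hence it vanishes.
\end{proof}

Now let $e$ be admissible, and let
$V_-=\bigoplus_{\lambda\in\Lambda(e)}W_\lambda$ be a decomposition into
$G$-stable subspaces, some of which may be zero. Start from the product
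on $V_+^\circ$ of the structures of Theorem \ref{thm:criterion}. Apply
Lemma \ref{lem:ext} with $\psi=0$ once for each $\lambda$. We obtain the
$G$-invariant multiplication
\begin{equation}\label{standard}
x\star y=x_+\star y_+
+\sum_{\lambda\in\Lambda(e)}\Hess(v_\lambda\log\lambda)(x,y),
\end{equation}
where the subscripts denote components in $V_+$ and $W_\lambda$. The
operator $P$ is invertible on $V/V_-$ and acts on $W_\lambda$ as
$1/\lambda$. So \eqref{standard} defines a natural Saito structure. We
call it \emph{standard}.

\subsection{Decomposition of a natural Saito structure}
\begin{proposition}\label{prop:decomp}
Let $(\bn^V,\star,e)$ be a natural almost Saito structure with $P$
invertible at some point.
\begin{enumerate}
\item The field $e$ is admissible, $V_-$ is an ideal, and the quotient
multiplication is the product multiplication of $V_+^\circ$. Moreover $P$
is invertible everywhere.
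\item There is a unique decomposition
$V_-=\bigoplus_{\lambda\in\Lambda(e)}W_\lambda$ into constant subspaces
which are ideals and on which $U-\lambda$ is nilpotent. The $W_\lambda$
are $G$-stable.
\item On $W_\lambda$ we have $\partial_xU=C_x$, and the only eigenvalue of
this operator is $d\lambda(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The operator $Q$ vanishes on $V_-$. On $V_+$ it is the direct sum of
the Jacobian matrices $Q_j$ of the $e_j$, and these are invertible by
Lemma \ref{lem:basic}. For $y\in V_-$, \eqref{basic} gives $QB_xy=0$. So
$V_-$ is an ideal.

If $e_j\ne0$, the $V_j$-component of $x\star y$ is
$-Q_j^{-1}\Hess e_j(x,y)$, which involves only $V_j$. The axioms project
to $V_j$, so $e_j$ is admissible and $P$ is invertible on $V/V_-$. On
$V_-$, \eqref{basic} reduces to the linear system $\partial_xP=-B_xP$.
Hence $P|_{V_-}$ is invertible everywhere, and $\partial_xU=C_x$ on
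$V_-$.

(2) Take a ball on which $U_-=U|_{V_-}$ has a constant number of distinct
eigenvalues. Since $C_x$ commutes with $U$, a spectral projector
$\frac1{2\pi i}\oint(w-U_-)^{-1}dw$ has derivative
\[
\frac{1}{2\pi i}\,C_x\oint(w-U_-)^{-2}dw=0 .
\]
So its image $W$ is a constant subspace. By the identity theorem, $W$ is
an ideal on all of $V^\circ$, and $U|_W$ has a single eigenvalue
$\lambda$. This is a nowhere zero function on $V^\circ$. It is
$G_+$-invariant, because $G_+$ acts trivially on $W$. Also
\begin{equation}\label{trace}
\tr(C_x|_W)=\dim W\cdot d\lambda(x).
\end{equation}
In particular $e(\lambda)=1$.

Choose basic invariants of $G_+$ with $e=\partial_1$, and let $\Delta_+$
be the discriminant of $G_+$. Let $Y$ be the Zariski open set of those
$x'$ over which $\Delta_+$ has full degree in $x^1$ and distinct roots.
Then $\lambda=x^1-\rho(x',v)$, with $\rho$ holomorphic on
$Y\times V_-^\circ$. Since $\lambda$ has no zero,
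$\Delta_+(\rho,x')=0$.

For each $v$, the function $\rho(\cdot,v)$ is thus a section of the finite
covering of $Y$ defined by $\Delta_+=0$. So it is the root of an
irreducible factor $\delta$ of degree one in $x^1$. By continuity $\delta$
does not depend on $v$. Hence $\lambda=\delta/e(\delta)\in\Lambda(e)$. This
function is $G$-invariant, so $W$ is $G$-stable. Uniqueness holds because
the $W_\lambda$ are the generalized eigenspaces of $U_-$ at a generic
point.

(3) The form $d\lambda$ is multiplicative for $\ast$. Applying
\eqref{trace} to the powers of $x$ gives
$\tr(C_x^k|_W)=\dim W\cdot d\lambda(x)^k$ for all $k\ge1$.
\end{proof}

\begin{theorem}\label{thm:exist}
A finite complex reflection group has a natural Saito structure if and
only if one of the following conditions holds.
\begin{enumerate}
\item $V^G=0$ and every irreducible factor is leading.
\item Some leading factor is one of the groups \eqref{list}.
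\end{enumerate}
In either case it has a standard one.
\end{theorem}
\begin{proof}
Given a natural Saito structure, apply Propositions \ref{prop:decomp} and
\ref{prop:table}. If $V_-=0$, then (1) holds. Otherwise
$\Lambda(e)\ne\emptyset$, and (2) holds.

Conversely, in case (1) take an admissible field on every factor. In case
(2) take one on the given factor only, and put $W_\lambda=V_-$ for one
$\lambda\in\Lambda(e)$. Then use \eqref{standard}.
\end{proof}

\subsection{The nilpotent part}\label{sec:nil}
Fix a natural Saito structure and a nonzero summand $W=W_\lambda$. Put
\[
N=U|_W-\lambda,\qquad \kappa=1/e_H,
\]
where $H$ is a mirror belonging to the factor $\delta$ that defines
$\lambda$. We shall see that the mirrors in $V_-$ strongly restrict $N$.

Fix a generic $u\in V_+^\circ$, so that $\lambda$ is a simple eigenvalue
of $U$ on $V/V_-$. We regard all tensors as functions of
$v\in V_-^\circ$. The eigenvalues of $U$, the vector $e$ and the operator
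$D=QU$ do not depend on $v$. Let $\mathcal R=(w-U)^{-1}$, and write $\Res$
for the residue at $w=\lambda$. Define
\[
\nu=\Res\,(w-\lambda)\mathcal Re,\qquad
a=\Res\,(w-\lambda)\mathcal R(1+D)\mathcal Re .
\]
Then $C_\nu=\Res\,(w-\lambda)\mathcal R$ is the nilpotent part of $U$ at
the eigenvalue $\lambda$. So $\nu$ has values in $W$, and $C_\nu|_W=N$.
Thus $\nu$ is a $G_-$-equivariant vector field on $V_-^\circ$. Its powers
below are taken with respect to $\ast$.

\begin{lemma}\label{lem:jac}
The only eigenvalue of $A=C_a|_W$ is $\kappa$. For $k\ge1$,
\begin{equation}\label{jac}
\partial_y(\nu^k)=(k-1+A)N^{k-1}y\qquad(y\in W),
\end{equation}
and $\nu^k$ is constant along the other summands of $V_-$.
\end{lemma}
\begin{proof}
We have $d\lambda\circ\mathcal R=d\lambda/(w-\lambda)$. The vector
$\Res\mathcal Re$ projects to the idempotent $\partial/\partial\lambda$ of
$V_+$. By \eqref{det},
\[
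d\lambda(a)=d\lambda\big((1+D)\Res\mathcal Re\big)=\kappa .
\]
So the first assertion follows from Proposition \ref{prop:decomp} (3).

For $y\in V_-$ we have $QB_y=0$, and \eqref{basic} gives
\begin{equation}\label{dU}
\partial_yU=C_y(1+D).
\end{equation}
As $C_y$ commutes with $\mathcal R$, it follows that
$\partial_y\nu=y\ast a$. Also $\partial_yN=C_y|_W$. If $y$ lies in another
summand, both derivatives vanish, since the summands are ideals. If
$y\in W$, differentiating $\nu^k=N^{k-1}\nu$ gives \eqref{jac}.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $X$ be a $G_-$-equivariant vector field on $V_-^\circ$ with constant
divergence. Suppose that its local flow extends to a holomorphic map
$\Phi:\C\times V_-^\circ\to V_-$. Then $\Phi$ has values in $V_-^\circ$.
\end{lemma}
\begin{proof}
By the identity theorem, $\Phi_t$ has Jacobian determinant
$\exp(t\operatorname{div}X)$, and $\partial_t\Phi=X\circ\Phi$ on the
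connected set $\Phi^{-1}(V_-^\circ)$.

Suppose that $p=\Phi_{t_0}(v)$ lies on a mirror $H$. For $t$ near $t_0$,
the field $(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is holomorphic near $p$ and
equals $X$ off the mirrors. So $X$ extends across $p$, and
$t\mapsto\Phi_t(v)$ is an integral curve of the extension. By equivariance
under a reflection in $H$, the extension is tangent to $H$. The curve
therefore lies in $H$ for $t$ near $t_0$, and hence for all $t$. This is
false at $t=0$.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose $N\not\equiv0$, and define $q\ge2$ by $N^{q-1}\not\equiv0$ and
$N^q\equiv0$. For generic $u$, the field $\nu^q$ is not identically zero
and has values in $V_0$. Moreover $N^{q-1}W\subset V_0$.
\end{lemma}
\begin{proof}
The operator $q-1+A$ is invertible and commutes with $N$. By \eqref{jac},
the Jacobian matrix of $X=\nu^q$ is therefore nilpotent, with image
$N^{q-1}W$. In particular $X\not\equiv0$ and $\operatorname{div}X=0$. Also
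\[
\partial_XX=(q-1+A)N^{2q-2}\nu=0 .
\]
So the flow of $X$ is $v+tX(v)$. By Lemma \ref{lem:tangent}, these complex
lines meet no mirror. Hence $L_H(X)=0$ for every mirror $H$ of $G_-$. This
means that $X$, and so also its derivatives, take values in $V_0$.
\end{proof}

\subsection{Classification when $V^G=0$}
\begin{lemma}\label{lem:std}
Suppose that $N\equiv0$ on every summand $W_\lambda$. Suppose also that
$V_0=0$, or that $G_+$ contains a scalar $\zeta\ne1$ of $V_+$. Then the
structure is standard.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:decomp} (3), $B_x$ acts on $W_\lambda$ as
$d\lambda(x)/\lambda$. Let $S$ be the difference between $\star$ and the
multiplication \eqref{standard} with the same $e$ and $W_\lambda$. It has
values in $V_-$, and it vanishes if one argument lies in $V_-$. By (ASS1)
it is independent of $v$. By $G_-$-equivariance it has values in $V_0$.
This settles the first case. In the second case, invariance and
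homogeneity give
\[
S_u(x,y)=S_{\zeta u}(\zeta x,\zeta y)=\zeta S_u(x,y)
\qquad(x,y\in V_+).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:class}
If $V^G=0$, every natural Saito structure is standard. The natural Saito
structures correspond bijectively to the pairs consisting of an admissible
field $e$ and a map $\{j\mid e_j=0\}\to\Lambda(e)$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmas \ref{lem:top} and \ref{lem:std}.
The $G$-modules $V_j$ are pairwise non-isomorphic. So a $G$-stable
decomposition of $V_-$ amounts to placing each $V_j\subset V_-$ in one
$W_\lambda$. The structure determines the decomposition by Proposition
\ref{prop:decomp} (2).
\end{proof}

A Saito structure on $M$ is called \emph{polynomial} in \cite{KMS} if it
has flat coordinates which are basic invariants, and if $\ast$ has
polynomial coefficients in them. The main theorem of that paper has the
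following converse.

\begin{corollary}\label{cor:poly}
Assume {\rm(i)}. Then $G$ has a polynomial natural Saito structure if and
only if {\rm(ii)} holds.
\end{corollary}
\begin{proof}
Sufficiency is \cite[Theorem 7.5]{KMS}. Conversely, in the flat basic
invariants we have $D=r\operatorname{diag}(1-d_\alpha)$, which is
invertible. So $Q$ is invertible and $V_-=0$. By Theorem
\ref{thm:criterion} applied to the factors, $\Delta$ has degree $n$ along
$e$.

The connection $\bn^V=d+DU^{-1}C$ has a pole along every component of
$\{\Delta=0\}$. Hence $\Delta$ divides $\det U$, which has weighted degree
$nh$. So the leading coefficient of $\Delta$ is constant.
\end{proof}

\section{Uniqueness}\label{sec:unique}
Fixed vectors can produce structures which are not standard. We first
construct some. We then show that this construction accounts for every
failure of uniqueness that is not already visible among the standard
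structures.

\subsection{Non-standard structures}
\begin{proposition}\label{prop:nonstd}
Suppose that $G^{(1)}=G(m,1,k)$ is leading. Let $c$ be the greatest common
divisor of the degrees of $G'=G^{(2)}\times\dots\times G^{(l)}$ on
$V'=V_2\oplus\dots\oplus V_l$, with $c=0$ if $l=1$. If $\dim V_0\ge2$, or
if $\dim V_0=1$ and $c$ divides $m+1$, then $G$ has two inequivalent
natural Saito structures with $V_+=V_1$.
\end{proposition}
\begin{proof}
Write $V_0\oplus V'=W'\oplus\C v_0$, with $0\ne v_0\in V_0$ and $W'$ stable
under $G$. There is a nonzero invariant function $\varphi$ on $W'$,
holomorphic off the mirrors and homogeneous of degree $m+1$. If
$\dim V_0\ge2$, take a power of an invariant linear form. Otherwise, every
large multiple of $c$ is the degree of a $G'$-invariant polynomial, and we
divide a suitable one by a power of the discriminant of $G'$.

On $V_1$ put $s_i=(u^i)^m$. The elementary symmetric functions of the
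$s_i$ are basic invariants. Take $\lambda=x^1=s_1\cdots s_k$ and
$e=\partial_1$. We apply Lemma \ref{lem:ext} to the standard structure on
$V_1\oplus W'$, with
\[
W=\C v_0,\qquad \psi=\varphi\chi\,v_0,\qquad \chi=\sum_i\frac1{s_i}.
\]
The function $\psi$ has degree one. Since $e(\lambda\chi)=0$, we have
$e(\psi)=-\psi/\lambda$. By \eqref{standard} and Euler's identity for
$\varphi$, condition \eqref{psi} reduces to the following identity on
$V_1$:
\begin{equation}\label{chi}
d\chi(x\star y)=\beta(x)d\chi(y)+\beta(y)d\chi(x)-m\chi\,\eta(x,y).
\end{equation}
It holds for $x=E$, because $E(\chi)=-mr\chi$ and
$\eta(E,y)=-r\beta(y)$. Put $\theta_i=s_i\partial_{s_i}$. As
$kE=\sum\theta_i$, it remains to check \eqref{chi} on the pairs
$(\theta_i,\theta_j)$ with $i\ne j$. For these,
\[
\theta_i\star\theta_j=\frac{s_i\theta_j-s_j\theta_i}{s_i-s_j}
\]
(see also \cite[\S 3]{KM}). Indeed, the components of $e$ are constant
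multiples of the residues of $w^{1/m-1}\prod_b(w-s_b)^{-1}$ at the points
$s_b$. They are therefore killed by
$(s_i-s_j)\partial_{s_i}\partial_{s_j}-\partial_{s_i}+\partial_{s_j}$, and
the formula follows from (ASS4). Since $\beta(\theta_i)=1$ and
$\eta(\theta_i,\theta_j)=0$, both sides of \eqref{chi} equal
$-1/s_i-1/s_j$.

The resulting structure is $G$-invariant, with $P$ invertible. Its
multiplication differs from the standard one by $\Hess\psi\ne0$.
\end{proof}

\begin{remark}
Let $\mu_3\times\mu_2\times\mu_2$ act on $\C^4$ with a fixed line. If
$v_1,v_2$ are the coordinates of the two factors $\mu_2$, then $\varphi$
can be any linear combination of the functions $v_1^{2i}v_2^{4-2i}$
$(i\in\mathbb Z)$. This gives a family of infinite dimension of pairwise
inequivalent natural Saito structures.
\end{remark}

\subsection{The groups with a unique natural Saito structure}
We need one more property of the field $\nu$ of \S\ref{sec:nil}. It is
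proved in Appendix \ref{appendix}.

\begin{lemma}\label{lem:flow}
Suppose $V_-=W_\lambda$. Then the flow of $\nu$ is a holomorphic action
$\Psi_\sigma$ of $\C^*$ on $V_-^\circ$, where $\sigma=\exp(\kappa t)$. It
has the following properties.
\begin{enumerate}
\item $N\circ\Psi_\sigma=\sigma^{1/\kappa}N$.
\item $\Psi_\sigma(v)\equiv\sigma v$ modulo $V_0$.
\item At every point, $\sigma$ is the only eigenvalue of the Jacobian
matrix of $\Psi_\sigma$.
\end{enumerate}
\end{lemma}

For irreducible $V$, Table \ref{table} gives the number of equivalence
classes. The following theorem covers all other cases.

\begin{theorem}\label{thm:unique}
Suppose that the representation $V$ is reducible. Then $G$ has exactly one
natural Saito structure up to equivalence if and only if it has exactly
one leading factor, say $G^{(1)}$, and one of the following conditions
holds.
\begin{enumerate}
\item $G^{(1)}=G(m,1,k)$ with $k\ne2$, and $V^G=0$.
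\item $G^{(1)}=G(m,1,k)$ with $k\ne2$, $\dim V^G=1$, and the number $c$ of
Proposition \ref{prop:nonstd} does not divide $m+1$.
\item $G^{(1)}=G_{26}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume existence and uniqueness. By Theorem \ref{thm:exist} and
\S\ref{sec:construct}, there is a standard structure with $e_j\ne0$ on
every leading factor. If there were two leading factors, rescaling one
$e_j$ would give an inequivalent structure. So there is only one. Then
$V_-\ne0$, and $\Lambda(e)$ has exactly one element, since $V_-$ can be
attached to any of its elements. By Table \ref{table}, $G^{(1)}$ is
$G_{26}$ or $G(m,1,k)$ with $k\ne2$. Proposition \ref{prop:nonstd} leaves
only (1)--(3).

Conversely, in these cases there is one standard structure up to
equivalence. Every natural Saito structure has $V_+=V_1$ and
$V_-=W_\lambda$, and $G^{(1)}$ contains a nontrivial scalar. By Lemma
\ref{lem:std}, it suffices to prove $N\equiv0$. In case (1) this follows
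from Lemma \ref{lem:top}.

\emph{Case} (2). Here $\kappa=1/m$. Suppose $N\not\equiv0$. Then
$\dim V_-\ge2$, so $V'\ne0$. By Lemma \ref{lem:top}, the line
$V_0=\C v_0$ equals $N^{q-1}V_-$ at generic points. Hence it is an ideal.
By (ASS1), the quotient multiplication is constant along $V_0$. It
therefore defines a natural Saito structure for $G$ acting on $V/V_0$, and
this is standard by Theorem \ref{thm:class}. So $NV_-\subset V_0$. As $N$
is nilpotent, $NV_0=0$ and $q=2$.

Write $\nu^2=\varphi\,v_0$, where $\varphi$ is a nonzero $G'$-invariant
function. By \eqref{jac}, $\varphi$ is constant along $V_0$ and
$\partial_\nu\varphi=(1+\kappa)\varphi$. By Lemma \ref{lem:flow} (2), it is
a homogeneous function of degree $(1+\kappa)/\kappa=m+1$ on $V'$ minus the
mirrors. The scalars in $\mu_c$ fix all basic invariants of $G'$, so they
belong to $G'$. Hence $c$ divides $m+1$, a contradiction.

\emph{Case} (3). Here $\kappa=1/2$, and the degrees of $G_{26}$ are
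$18,12,6$. Let $\zeta$ be a primitive cube root of unity. The scalar
$\zeta$ of $V$ preserves $\star$ and $e$, by homogeneity and because
$\zeta^h=1$. The scalar $\zeta$ of $V_1$ belongs to $G_{26}$. So
$(u,v)\mapsto(u,\zeta v)$ preserves the structure. In particular
$N(\zeta v)=N(v)$, and $\zeta$ commutes with every $\Psi_\sigma$.

The map $\tau=\zeta^{-1}\Psi_\zeta$ thus satisfies $\tau^3=\mathrm{id}$. By
Lemma \ref{lem:flow} (2), it preserves each affine space
$v+V_0\subset V_-^\circ$. Smith's theorem \cite[Chapter III]{Bredon} states
that a homeomorphism of prime order of a Euclidean space has a fixed point.
So $\tau$ has a fixed point.

The differential of $\tau$ there has finite order, and it is unipotent by
Lemma \ref{lem:flow} (3). Hence it is the identity. The $\tau$-invariant
map $\mathrm{id}+\tau+\tau^2$ is then injective near that point, which
forces $\tau=\mathrm{id}$ there, and so everywhere. Finally, Lemma
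\ref{lem:flow} (1) gives
\[
N(v)=N(\zeta v)=N(\Psi_\zeta v)=\zeta^2N(v).
\]
Thus $N\equiv0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:flow}}\label{appendix}
We keep the notation of \S\ref{sec:nil}, with $W=V_-$. With respect to
$V=V_+\oplus W$, write
\[
U=\begin{pmatrix}U_+&0\\F&\lambda+N\end{pmatrix},\qquad
D=\begin{pmatrix}D_+&0\\0&0\end{pmatrix}.
\]
Only $F$ and $N$ depend on $v$. Since $Ue=E$ and $e\in V_+$, we have
$Fe=rv$.

The lower left block of $(w-\lambda)\mathcal R$ is
$\sum_{i\ge0}(w-\lambda)^{-i}N^iF(w-U_+)^{-1}$. So \eqref{dU} with $y=\nu$
gives
\begin{equation}\label{ode}
\partial_\nu N=N,\qquad \partial_\nu F=\sum_{i\ge0}N^iFZ_i,
\end{equation}
where the operators
\[
Z_i=\Res\,(w-\lambda)^{-i}(w-U_+)^{-1}(1+D_+)
\]
do not depend on $v$. By \eqref{det}, $Z_0$ has rank one and trace
$\kappa$. Hence $Z_0^2=\kappa Z_0$.

Let $\mathcal S_j$ be the complex span of the $W$-valued functions $N^iFx$
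with $i\ge j$ and $x\in V_+$ constant. These spaces have finite dimension
and vanish for large $j$. The identity map $v$ lies in $\mathcal S_0$. By
\eqref{ode}, $\partial_\nu$ preserves $\mathcal S_j$, and
\[
\partial_\nu(N^jFx)\equiv N^jF(j+Z_0)x\pmod{\mathcal S_{j+1}}.
\]
So $(\partial_\nu-j)(\partial_\nu-j-\kappa)$ maps $\mathcal S_j$ into
$\mathcal S_{j+1}$.

Since $1/\kappa$ is an integer greater than one, the numbers $j$ and
$j+\kappa$ $(j\ge0)$ are distinct nonnegative integer multiples of $\kappa$.
Thus $\partial_\nu$ is diagonalizable on $\mathcal S_0$, and $v$ is a finite
sum
\[
v=\sum_{i\ge0}f_i,\qquad f_i\in\mathcal S_0,\qquad
\partial_\nu f_i=i\kappa f_i .
\]
The local flow of $\nu$ is therefore $\Psi_\sigma=\sum\sigma^if_i$, with
$\sigma=\exp(\kappa t)$. By Lemma \ref{lem:jac},
$\operatorname{div}\nu=\kappa\dim W$. By Lemma \ref{lem:tangent},
$\Psi_\sigma$ preserves $V_-^\circ$. So it is an action of $\C^*$, and (1)
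follows from \eqref{ode}.

Let $H$ be a mirror of $G_-$. The polynomial
$\sigma\mapsto L_H(\Psi_\sigma v)$ has no zero in $\C^*$. So it equals
$\sigma^iL_H(v)$, where $i$ is independent of $v$ by continuity. Then
$L_H(\nu)=i\kappa L_H(v)$, and differentiating gives
$L_H\circ A=i\kappa L_H$. By Lemma \ref{lem:jac}, $i=1$. The forms $L_H$ span
the annihilator of $V_0$, and (2) follows.

Finally, for $y\in W$, equation \eqref{dU} gives
\[
\partial_y(N^iFx)=iN^{i-1}(y\ast Fx)+N^i\big(y\ast(1+D)x\big).
\]
As $N=C_\nu|_W$, the Jacobian matrix of any element of $\mathcal S_0$ has,
at each point, the form $C_b|_W$ for some $b\in V$. It has a single
eigenvalue by Proposition \ref{prop:decomp} (3). This applies to
$\Psi_\sigma$, whose Jacobian determinant is $\sigma^{\dim W}$. By continuity
from $\sigma=1$, the eigenvalue is $\sigma$. This proves (3). \qed

\end{document}
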